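\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark:}]}{\end{trivlist}}
\newenvironment{pf}[1][Proof]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1:}]}{\hspace*{\fill}$\Box$\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\tn}{\tilde\nu}
\newcommand{\s}{\sigma}
\newcommand{\Kto}{\xrightarrow{\,K\,}}

\begin{document}

\title{Limiting kernels of transformed mean-field models:\\ A direct proof by exponential tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of K\"ulske and Opoku on local transforms of mean-field models with compact spins. The theorem says that the conditional distributions of the transformed system converge to an explicit, continuous kernel when a constrained rate function has a unique global minimizer. The proof has three parts: (1) A convexity argument, which represents the minimizer as a tilt of the a priori measures. (2) A change of measure, which shows that the hidden spins concentrate at this minimizer. (3) An application of dominated convergence. No large deviation principle is used. Convergence holds in variational distance, and continuity holds on the whole set of uniqueness. The formulation in the weak topology requires a continuity property of the transformation which is tacit in the original paper. We determine exactly what is required, and our theorem also covers transformations without this property.
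\end{abstract}

\section{Introduction}

The image of a Gibbs measure under a local transformation may have conditional probabilities which depend discontinuously on the conditioning \cite{EFS,EFHR}. In mean-field models the conditioning enters only through its empirical measure. The Gibbs property then means that the single-site conditional distributions have a large-volume limit which is a continuous function of this measure. This point of view was developed for spins with finitely many values in \cite{K03,HK,KL}.

K\"ulske and Opoku \cite{KO} treated general compact spin spaces and general differentiable interactions. They freeze the transformed spins at an empirical measure $\nu'$ and consider a rate function $J_{\nu'}$ for the initial spins, which form the hidden first layer of the system. Their main theorem (Theorem 3.11 in the arXiv version, whose numbering we follow) gives a formula for the limiting conditional distributions when $J_{\nu'}$ has a unique global minimizer. It also asserts that the limit is continuous in $\nu'$.

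The argument in \cite{KO} rests on a large deviation principle (LDP) for the constrained first layer, which is stated there in a remark with a brief justification. Since the conditioned spins are not identically distributed, this LDP is not an instance of Sanov's theorem. It can be obtained by combining Varadhan's lemma with a conditional Sanov theorem of the kind proved by Dawson and G\"artner \cite{DG} and L\'eonard \cite{Leo}; see \cite{vZ} for finite spin spaces and for a discussion of the gap between joint and conditional LDPs. Later results of the same type, for real spins \cite{HRZ} and for Kac models \cite{HKK}, also pass through an LDP.

A conditional Sanov theorem gives much more than is needed. It provides a lower bound near every measure, and it identifies a Legendre transform with an entropy at every measure. The idea of this note is that both are needed only at the minimizer. At that point the derivative of the interaction tells us which tilt to use, and both facts follow in a few lines. The whole argument is expressed through the one function
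\[
F(m,f)=\Phi(m)+m[f]-\int\nu'(d\eta)\log K_\eta[e^f],
\]
where $\Phi$ is the interaction and $K_\eta$ is the a priori law of an initial spin given the transformed spin $\eta$. This function describes the effect of tilting by $f$ on the rate function, in \eqref{id1}, and on the finite-volume measure, in \eqref{id2}. From probability theory we use the positivity of relative entropy and the law of large numbers.

The individual devices are classical. Identity \eqref{id1} is a form of the Gibbs, or Donsker--Varadhan, variational formula. The Legendre transform we use appears in \cite{DG}. Change of measure and finite covering are the usual tools in Cram\'er-type theorems \cite{DZ}, and tilting by the derivative at the optimum is familiar from Laplace approximations \cite{Bol}. Formula \eqref{cavity} is an exact version of \cite[Lemma 3.10]{KO}. That continuity follows from convergence along all approximating sequences was observed in \cite[Lemma 1.3]{HRZ}. We prove all of these steps in the form in which we need them.

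One point in the statement needs care. The standing assumptions of \cite{KO} put no continuity condition on the density $k$ of the transformation, although continuity is used there when Varadhan's lemma is applied to the integral of $\log k$. For merely measurable $k$ the statement in the weak topology is false. We prove the theorem for every measurable $k$, with a notion of convergence of the conditionings that is adapted to $k$. This gives the statement in the weak topology whenever $\eta\mapsto K_\eta$ is weakly continuous. Apart from the trivial case of independent layers, this condition is also necessary for that statement to hold for all interactions.

Section \ref{s2} introduces the models. The proof is in Section \ref{s3}, which ends with the main result, Theorem \ref{main}. Section \ref{s4} discusses examples and the necessity of the continuity condition, and is not used in the proof. The Appendix contains routine consequences of the definition of an interaction.

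\section{Mean-Field Models and their Transforms}\label{s2}

\subsection{Interactions}

Let $S$ and $S'$ be compact metric spaces with Borel probability measures $\alpha$ and $\alpha'$. We write $\PP(S)$ for the probability measures and $\MM_+(S)$ for the finite positive measures on $S$, both with the weak topology, and $m[f]=\int f\,dm$. The set
\[
X=\{m\in\MM_+(S):m(S)\le1\}
\]
is compact and metrizable. Relative entropy is denoted by $H(\cdot|\cdot)$, the variational distance by $\|\cdot\|$, and $V_N=\{1,\dots,N\}$.

\begin{defn}\label{inter}
A proper mean-field interaction is a weakly continuous function $\Phi:\MM_+(S)\to\R$ with the following two properties.
\begin{enumerate}
\item For each $\nu\in\MM_+(S)$, the limit
$\Phi^{(1)}(\nu,\mu)=\lim_{t\downarrow0}t^{-1}\bigl(\Phi(\nu+t\mu)-\Phi(\nu)\bigr)$
exists for all signed measures $\mu$ with $\nu+\mu\ge0$, uniformly on sets of such $\mu$ with bounded total variation.
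\item For fixed $\mu$, $\Phi^{(1)}(\nu,\mu)$ is weakly continuous in $\nu$.
\end{enumerate}
\end{defn}

This is \cite[Definition 2.1]{KO}, except that we ask for uniformity only on bounded sets. The next lemma is evident for the usual interactions, which are smooth functions of finitely many integrals $\nu[g_j]$ with $g_j\in C(S)$. The general case is checked in the Appendix.

\begin{lem}\label{calc}
The function $\varphi_\nu(\s)=\Phi^{(1)}(\nu,\delta_\s)$ is continuous on $S$. Moreover $\Phi^{(1)}(\nu,\mu)=\mu[\varphi_\nu]$ and $\sup_{\nu\in X}\|\varphi_\nu\|_\infty<\infty$, and for $\mu\ge0$
\begin{equation}\label{ftc}
\Phi(\nu+\mu)-\Phi(\nu)=\int_0^1\Phi^{(1)}(\nu+s\mu,\mu)\,ds .
\end{equation}
\end{lem}

\subsection{Local transforms and conditionings}

Let $k:S\times S'\to(0,\infty)$ be measurable, with $\log k$ bounded and
\[
\int k(\s,\eta)\,\alpha(d\s)=1\quad\text{for all }\eta,\qquad
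\int k(\s,\eta)\,\alpha'(d\eta)=1\quad\text{for all }\s .
\]
Put $K_\eta(d\s)=k(\s,\eta)\alpha(d\s)$. The transformed measure $\mu'_N$ in volume $V_N$ has a density with respect to $(\alpha')^{\otimes N}$ which is proportional to
\[
p_N(\eta_{V_N})=\int\exp\Bigl(-N\Phi\Bigl(\frac1N\sum_{i=1}^N\delta_{\s_i}\Bigr)\Bigr)\prod_{i=1}^NK_{\eta_i}(d\s_i).
\]
Fix $n\ge1$. For $N>n$ and a conditioning $\bar\eta=(\bar\eta_{n+1},\dots,\bar\eta_N)$, the conditional distribution in $V_n$ is
\begin{equation}\label{cond}
\mu'_{n,N}(d\eta_{V_n}|\bar\eta)=
\frac{p_N(\eta_{V_n},\bar\eta)\,(\alpha')^{\otimes n}(d\eta_{V_n})}
{\int p_N(\zeta_{V_n},\bar\eta)\,(\alpha')^{\otimes n}(d\zeta_{V_n})}.
\end{equation}
Throughout, $N$ may tend to infinity along any subsequence, and $\bar\eta$ may depend on $N$. We write
\[
\nu'_N=\frac1N\sum_{i=n+1}^N\delta_{\bar\eta_i}.
\]
Normalizing by $N-n$ instead would not change its limits.

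The conditioning enters \eqref{cond} only through the measures $K_{\bar\eta_i}$. This suggests the following notion.

\begin{defn}\label{Kconv}
For measures on $S'$ of mass at most one, we write $\lambda'_j\Kto\nu'$ if their images under $\eta\mapsto K_\eta$ converge weakly, that is, if
\[
\int h(K_\eta)\,\lambda'_j(d\eta)\to\int h(K_\eta)\,\nu'(d\eta)\qquad\text{for all }h\in C(\PP(S)).
\]
\end{defn}

This convergence is given by a pseudometric $d_K$, since the images lie in a compact metrizable space. It is implied by weak convergence $\lambda'_j\to\nu'$ under the condition
\begin{equation}\label{C}
\eta\mapsto K_\eta\ \text{ is weakly continuous on }S'.\tag{C}
\end{equation}

\section{The Constrained First Layer and the Limiting Kernels}\label{s3}

Fix $\nu'\in\PP(S')$. Let $M_{\nu'}$ be the set of $\tn\in\PP(S\times S')$ with second marginal $\nu'$, and write $\pi_1\tn$ for the first marginal. The constrained rate function of \cite{KO} is
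\begin{equation}\label{J}
J_{\nu'}(\tn)=H(\tn|\alpha\otimes\nu')+\Phi(\pi_1\tn)-\tn[\log k],\qquad\tn\in M_{\nu'}.
\end{equation}

\subsection{The minimizer as a tilted measure}

For $f\in C(S)$ we define the tilted measures
\[
K^f_\eta(d\s)=\frac{e^{f(\s)}K_\eta(d\s)}{K_\eta[e^f]},\qquad
\tn_f(d\s,d\eta)=\nu'(d\eta)K^f_\eta(d\s),\qquad m_f=\pi_1\tn_f,
\]
and, for $m\in X$, the functions
\[
\Lambda(f)=\int\nu'(d\eta)\log K_\eta[e^f],\quad
F(m,f)=\Phi(m)+m[f]-\Lambda(f),\quad
G(m)=\sup_{f\in C(S)}F(m,f).
\]
The density of $\tn_f$ with respect to $\alpha\otimes\nu'$ has the bounded logarithm $\log k(\s,\eta)+f(\s)-\log K_\eta[e^f]$. Changing the reference measure in \eqref{J} therefore gives
\begin{equation}\label{id1}
J_{\nu'}(\tn)=F(\pi_1\tn,f)+H(\tn|\tn_f)\qquad\text{for all }\tn\in M_{\nu'},\ f\in C(S).
\end{equation}
Hence $G(\pi_1\tn)\le J_{\nu'}(\tn)$. For $\tn=\tn_f$ the entropy term vanishes, and so
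\begin{equation}\label{eq}
J_{\nu'}(\tn_f)=F(m_f,f)=G(m_f).
\end{equation}

\begin{lem}\label{tilt}
The function $G$ is lower semicontinuous and attains its minimum on $X$. If $m$ is a minimizer and $f=-\varphi_m$, then $m=m_f$, and $\tn_f$ is a global minimizer of $J_{\nu'}$.
\end{lem}

\begin{pf}
The first claim holds because $G$ is a supremum of continuous functions on a compact space. The minimum is finite by \eqref{eq}.

Let $m$ and $f$ be as stated. The function $I=G-\Phi$ is convex, being a supremum of affine functions. For $0<t\le1$, minimality and convexity give
\[
0\le G\bigl(m+t(m_f-m)\bigr)-G(m)\le\Phi\bigl(m+t(m_f-m)\bigr)-\Phi(m)+t\bigl(I(m_f)-I(m)\bigr).
\]
Divide by $t$ and let $t\downarrow0$. Since $\varphi_m=-f$, and $I(m_f)=m_f[f]-\Lambda(f)$ by \eqref{eq}, we obtain
\[
0\le m[f]-m_f[f]+I(m_f)-I(m)=F(m,f)-G(m).
\]
Thus $f$ maximizes $F(m,\cdot)$. Consequently, for every $g\in C(S)$,
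\[
0=\frac{d}{dt}F(m,f+tg)\Big|_{t=0}=m[g]-m_f[g],
\]
which says that $m=m_f$. Finally, $J_{\nu'}(\tn_f)=G(m)\le G(\pi_1\tn)\le J_{\nu'}(\tn)$ for every $\tn\in M_{\nu'}$.
\end{pf}

\begin{remark}
When $J_{\nu'}$ has a unique global minimizer, the lemma shows that it equals $\tn_f$ with $f=-\varphi_m$ and $m=\pi_1\tn_f$. This is the constrained mean-field equation of \cite[Theorem 3.3]{KO} for that minimizer.
\end{remark}

\subsection{Concentration of the first layer}

For the initial spins outside $V_n$ we set
\[
\ell_N=\frac1N\sum_{i=n+1}^N\delta_{\s_i}\in X,\qquad
P^f_N=\bigotimes_{i=n+1}^NK^f_{\bar\eta_i},\qquad
Q_N=\frac1{Z_N}\,e^{-N\Phi(\ell_N)}P^0_N,
\]
where $Z_N$ is the normalizing constant. The measure $Q_N$ is the restricted constrained first layer model of \cite{KO}.

\begin{lem}\label{conc}
Suppose that $J_{\nu'}$ has a unique global minimizer $\tn^*$ and that $\nu'_N\Kto\nu'$. Then $Q_N(\ell_N\notin U)\to0$ for every open neighborhood $U\subset X$ of $m^*=\pi_1\tn^*$.
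\end{lem}

\begin{pf}
For each $f\in C(S)$ we have $\int\nu'_N(d\eta)\log K_\eta[e^f]\to\Lambda(f)$. By the definition of $P^f_N$, therefore,
\begin{equation}\label{id2}
Z_NQ_N=e^{-NF(\ell_N,f)+o(N)}P^f_N,
\end{equation}
where the term $o(N)$ depends on $f$ but not on the spins $\s_i$.

By Lemma \ref{tilt}, $m^*$ is the only minimizer of $G$. Put $c=G(m^*)$. Since $X\setminus U$ is compact and $G$ is lower semicontinuous, there is $\delta>0$ with $G>c+2\delta$ on $X\setminus U$. So the open sets $\{m:F(m,f)>c+2\delta\}$, $f\in C(S)$, cover $X\setminus U$, and finitely many of them suffice. Applying \eqref{id2} on each of these, with its own $f$, we get
\begin{equation}\label{up}
Z_NQ_N(\ell_N\notin U)\le e^{-N(c+2\delta)+o(N)}.
\end{equation}

Now take $f=-\varphi_{m^*}$. Then $m_f=m^*$ by Lemma \ref{tilt}, and $F(m^*,f)=c$ by \eqref{eq}. Under the product measure $P^f_N$, for each $g\in C(S)$, the variable $\ell_N[g]$ has variance at most $\|g\|_\infty^2/N$ and mean
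\[
\int\nu'_N(d\eta)K^f_\eta[g]\to m_f[g]=m^*[g].
\]
So $\ell_N\to m^*$ in $P^f_N$-probability, and the event $\{F(\ell_N,f)<c+\delta\}$ has probability tending to one. Integrating \eqref{id2} over this event gives $Z_N\ge e^{-N(c+\delta)+o(N)}$. Together with \eqref{up} this yields $Q_N(\ell_N\notin U)\le e^{-N\delta+o(N)}$.
\end{pf}

\subsection{Convergence and continuity of the kernels}

Let $\UU$ be the set of $\nu'\in\PP(S')$ for which $J_{\nu'}$ has a unique global minimizer $\tn^*$. For $\nu'\in\UU$ define
\begin{equation}\label{gamma}
\gamma'_1(d\eta|\nu')=
\frac{\int_S\alpha(d\s)\,e^{-\Phi^{(1)}(\pi_1\tn^*,\delta_\s)}\,k(\s,\eta)}
{\int_S\alpha(d\s)\,e^{-\Phi^{(1)}(\pi_1\tn^*,\delta_\s)}}\;\alpha'(d\eta),
\qquad\gamma'_n(\cdot|\nu')=\gamma'_1(\cdot|\nu')^{\otimes n}.
\end{equation}

\begin{thm}\label{main}
Let $\Phi$ be a proper mean-field interaction, $n\ge1$ and $\nu'\in\UU$.
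\begin{enumerate}
\item[I)] If $\nu'_N\Kto\nu'$, then $\|\mu'_{n,N}(\cdot|\bar\eta)-\gamma'_n(\cdot|\nu')\|\to0$.
\item[II)] If $\lambda'_j\in\UU$ and $\lambda'_j\Kto\nu'$, then $\|\gamma'_n(\cdot|\lambda'_j)-\gamma'_n(\cdot|\nu')\|\to0$.
\end{enumerate}
In particular, under \eqref{C} both statements hold with weak convergence in place of $\Kto$.
\end{thm}

\begin{remark}
\textbf{1.} The last sentence contains Theorem 3.11 of \cite{KO}. Part II) is stated there when $\UU$ contains a weak neighborhood of $\nu'$, which we do not need to assume.\\
\textbf{2.} If \eqref{C} holds and $\UU=\PP(S')$, the transformed system is therefore Gibbs in the sense of \cite[Definition 2.2]{KO}.
\end{remark}

\begin{pf}[Proof of Theorem \ref{main}]
I) For $\s_{V_n}\in S^n$ put $u=\sum_{i=1}^n\delta_{\s_i}$ and
\[
w_N(\s_{V_n})=Q_N\Bigl[\exp\Bigl(-N\bigl(\Phi(\ell_N+u/N)-\Phi(\ell_N)\bigr)\Bigr)\Bigr].
\]
In \eqref{cond}, integrate first over the initial spins outside $V_n$, cancel $Z_N$, and use $\int k(\s,\eta)\alpha'(d\eta)=1$ in the denominator. This gives
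\begin{equation}\label{cavity}
\mu'_{n,N}(d\eta_{V_n}|\bar\eta)=
\frac{\int w_N(\s_{V_n})\prod_{i=1}^nk(\s_i,\eta_i)\,\alpha(d\s_i)}
{\int w_N(\s_{V_n})\prod_{i=1}^n\alpha(d\s_i)}\;(\alpha')^{\otimes n}(d\eta_{V_n}).
\end{equation}
By \eqref{ftc},
\[
N\bigl(\Phi(\ell_N+u/N)-\Phi(\ell_N)\bigr)=\int_0^1\Phi^{(1)}(\ell_N+su/N,u)\,ds .
\]
Since $\ell_N+su/N\in X$, this quantity is bounded uniformly in $N$ and in all spins, by Lemma \ref{calc}. For fixed $\s_{V_n}$ it converges in $Q_N$-probability to $\Phi^{(1)}(m^*,u)=\sum_{i=1}^n\varphi_{m^*}(\s_i)$, by Lemma \ref{conc} and the continuity of $\Phi^{(1)}(\cdot,u)$. Hence
\[
w_N(\s_{V_n})\to\prod_{i=1}^ne^{-\varphi_{m^*}(\s_i)}
\]
pointwise and boundedly, and so in $L^1(\alpha^{\otimes n})$. As $k$ is bounded, the density in \eqref{cavity} converges uniformly to the density of $\gamma'_n(\cdot|\nu')$.

II) By the strong law of large numbers and the separability of $C(\PP(S))$, the empirical measures of an i.i.d.\ sample from $\lambda'_j$ almost surely converge to $\lambda'_j$ in $d_K$. By I), applied at $\lambda'_j$, we can thus choose volumes $N_1<N_2<\cdots$ and conditionings $\bar\eta^{(j)}$ in $V_{N_j}\setminus V_n$ with
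\[
d_K(\nu'_{N_j},\lambda'_j)\le1/j,\qquad
\|\mu'_{n,N_j}(\cdot|\bar\eta^{(j)})-\gamma'_n(\cdot|\lambda'_j)\|\le1/j .
\]
The first inequality gives $\nu'_{N_j}\Kto\nu'$. So $\mu'_{n,N_j}(\cdot|\bar\eta^{(j)})\to\gamma'_n(\cdot|\nu')$ by I), applied at $\nu'$, and the second inequality gives the claim.
\end{pf}

\section{Examples}\label{s4}

\subsection{Continuous kernels}

By dominated convergence, \eqref{C} holds whenever $k(\s,\cdot)$ is continuous for $\alpha$-almost every $\s$. This includes every transformation with finite $S'$, and the diffusive time-evolution of rotators, where $k$ is the heat kernel on a sphere.

The lower bound on $k$ was used only to write $J_{\nu'}$ in the form \eqref{J}. With the equivalent expression $J_{\nu'}(\tn)=\Phi(\pi_1\tn)+H(\tn|\tn_0)$, the proof applies to every bounded $k\ge0$ with the same normalizations. It therefore also covers coarse-graining of $S$ into finitely many sets of positive $\alpha$-measure.

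\subsection{Discontinuous kernels}

If $k=1$ holds $\alpha\otimes\alpha'$-almost everywhere, then \eqref{cond} and $\gamma'_n$ both equal $(\alpha')^{\otimes n}$, and there is nothing to prove. In all other cases \eqref{C} is necessary for the statement in the weak topology, as we now show. A concrete kernel to which the proposition applies is $k(\s,\eta)=1+\frac12\s\,\mathrm{sgn}(\eta)$, with uniform measures on $S=\{-1,1\}$ and $S'=[-1,1]$.

\begin{prop}\label{sharp}
Suppose that \eqref{C} fails and that $k$ is not almost everywhere equal to $1$. Then there is a proper mean-field interaction with $\UU=\PP(S')$ for which both parts of Theorem \ref{main} become false when $\Kto$ is replaced by weak convergence.
\end{prop}

\begin{pf}
The functions $g\in C(S)$ for which $\eta\mapsto K_\eta[g]$ is continuous form a proper subspace. So do those for which $K_\eta[g]=\alpha[g]$ for $\alpha'$-almost all $\eta$. Choose $g$ outside both subspaces, with $\|g\|_\infty\le1$. There are then $\zeta_j\to\zeta_0$ in $S'$ and $a>0$ with $|K_{\zeta_j}[g]-K_{\zeta_0}[g]|\ge a$ for $j\ge1$. Since $\int K_\eta[g]\alpha'(d\eta)=\alpha[g]$, the set $A=\{\eta:K_\eta[g]>\alpha[g]\}$ has positive $\alpha'$-measure.

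Take $\Phi(m)=\frac\beta2m[g]^2$ with $\beta>0$. Each $J_{\nu'}$ is strictly convex where it is finite, and it has a minimizer by Lemma \ref{tilt}. So $\UU=\PP(S')$.

Let $x_j=m^*[g]$ for $\nu'=\delta_{\zeta_j}$. Lemma \ref{tilt} gives $x_j=K_{\zeta_j}^{-\beta x_jg}[g]$. The derivative of $t\mapsto K^{tg}_\zeta[g]$ is a variance of $g$, hence at most $1$, and so $|x_j-K_{\zeta_j}[g]|\le\beta$. For $\beta\le a/4$ it follows that $|x_j-x_0|\ge a/2$ for $j\ge1$. By \eqref{gamma},
\[
\gamma'_1(A|\delta_{\zeta_j})=\psi(\beta x_j),\qquad\text{where}\quad
\psi(t)=\frac{\int_AK_\eta[e^{-tg}]\,\alpha'(d\eta)}{\alpha[e^{-tg}]}.
\]
The function $\psi$ is smooth, and $\psi'(0)=-\int_A(K_\eta[g]-\alpha[g])\,\alpha'(d\eta)<0$. For small $\beta$, therefore, $\psi'$ is bounded away from zero on $[-\beta,\beta]$. Then $\gamma'_1(A|\delta_{\zeta_j})$ stays away from $\gamma'_1(A|\delta_{\zeta_0})$, although $\delta_{\zeta_j}\to\delta_{\zeta_0}$ weakly. This disproves II) for weak convergence.

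To disprove I), let the infinite sequence $\bar\eta$ consist of consecutive blocks, with value $\zeta_j$ on the $j$-th block. Its empirical measures converge weakly to $\delta_{\zeta_0}$. By Theorem \ref{main} we can choose the blocks successively so long that $\mu'_{1,N}(\cdot|\bar\eta)$ is within $1/j$ of $\gamma'_1(\cdot|\delta_{\zeta_j})$ when $N$ is the end of the $j$-th block.
\end{pf}

\section{Appendix}

\subsection{Proof of Lemma \ref{calc}}

For $\mu\ge0$ the function $s\mapsto\Phi(\nu+s\mu)$ is continuous and has the continuous right derivative $\Phi^{(1)}(\nu+s\mu,\mu)$. This gives \eqref{ftc}.

Clearly $\Phi^{(1)}(\nu,\cdot)$ is positively homogeneous. Let $\nu+\mu_1\ge0$ and $\mu_2\ge0$. Apply \eqref{ftc} to $\nu+t\mu_1$ and $t\mu_2$, divide by $t$ and let $t\downarrow0$. The result is
\begin{equation}\label{add}
\Phi^{(1)}(\nu,\mu_1+\mu_2)=\Phi^{(1)}(\nu,\mu_1)+\Phi^{(1)}(\nu,\mu_2).
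\end{equation}
On bounded subsets of $\MM_+(S)$, $\Phi^{(1)}(\nu,\cdot)$ is a uniform limit of weakly continuous functions, and so it is weakly continuous. In particular $\varphi_\nu\in C(S)$. The identity $\Phi^{(1)}(\nu,\mu)=\mu[\varphi_\nu]$ holds for finitely supported $\mu\ge0$ by \eqref{add}, and for all $\mu\ge0$ by approximation. For signed $\mu$ it follows from \eqref{add} with $\mu_1=\mu$ and $\mu_2=\mu^-$.

Finally, for every signed measure $\mu$ the function $\nu\mapsto\mu[\varphi_\nu]=\Phi^{(1)}(\nu,\mu^+)-\Phi^{(1)}(\nu,\mu^-)$ is continuous, hence bounded on the compact set $X$. The uniform boundedness principle gives $\sup_{\nu\in X}\|\varphi_\nu\|_\infty<\infty$.\hspace*{\fill}$\Box$

\end{document}
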